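\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{palatino}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Zbar}{\overline{\Z}}
\newcommand{\Fbar}{\overline{\F}}
\newcommand{\ofrak}{\mathfrak{o}}
\newcommand{\afrak}{\mathfrak{a}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\Pfrak}{\mathfrak{P}}
\newcommand{\qfrak}{\mathfrak{q}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Frob}{\mathrm{Frob}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
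\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\covol}{covol}
\let\phi\varphi

\title{A short proof of Alp\"oge's height-free isogeny estimate.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\renewcommand{\abstractname}{Abstract.}
\begin{abstract}
Alp\"oge proved that the homomorphisms between two isogenous abelian varieties over a number field, geometrically of $\GL_2$-type, are generated by isogenies whose degrees are effectively bounded in terms of the dimension, the field, and the bad primes.

We give a short proof, which also covers products of such varieties. It makes no case distinction on the endomorphism algebra, and at small primes it uses the pigeonhole principle in place of finite flat group schemes and $p$-divisible groups.
\end{abstract}

\tableofcontents

\section{Introduction.}

The isogeny estimates of Masser--W\"ustholz \cite{masser-wustholz} and Gaudron--R\'emond \cite{gaudron-remond} involve the height of the abelian variety. Alp\"oge \cite{alpoge} showed that in the $\GL_2$-type case the height can be traded for the set of primes of bad reduction, and used this to count integral points on Hilbert modular varieties. Here we reprove his isogeny estimate, without using any result of \cite{alpoge} or of its companion \cite{alpoge-mordell}.

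\subsection{Main theorems.}

An abelian variety $A/\Qbar$ is \emph{of $\GL_2$-type} if some number field of degree $\dim A$ embeds unitally in $\End^0(A):=\End(A)\otimes\Q$. For a positive integer $g$, a number field $K$, and a finite set $S$ of its places, let $\Ccal(g,K,S)$ be the class of abelian varieties over $K$ of dimension at most $g$, with good reduction outside $S$, each of whose simple factors over $\Qbar$ is an isogeny factor of a variety of $\GL_2$-type. This class is closed under passage to abelian subvarieties, and a product of two of its members lies in $\Ccal(2g,K,S)$.

\begin{thm}\label{isogeny theorem}
Fix $g$, $K$, and $S$. Then: one can effectively compute from them an integer $C_{g,K,S}$ with the following property.
\begin{itemize}
\item If $A,B\in\Ccal(g,K,S)$ are $K$-isogenous, the $K$-isogenies $A\to B$ of degree at most $C_{g,K,S}$ generate the group $\Hom_K(A,B)$.
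\end{itemize}
\end{thm}\noindent
Theorem $1.1$ of \cite{alpoge} is the case in which $A$ and $B$ are themselves of $\GL_2$-type over $\Qbar$.

We deduce this from a bound on a single denominator. Fix $\Qbar\subseteq\mathbb{C}$ and put $\Lambda_A:=H_1(A(\mathbb{C}),\Z)$, so that $\End_K(A)=\End^0_K(A)\cap\End(\Lambda_A)$. The form $\tr(\phi\phi')$ on $\End(\Lambda_A\otimes\Q)$ is nondegenerate on $\End_K^0(A)$, by positivity of the Rosati involution. So there is an orthogonal projection
$$\Pi_A:\End(\Lambda_A\otimes\Q)\longrightarrow\End^0_K(A).$$

\begin{thm}\label{denominator theorem}
Fix $g$, $K$, and $S$. Then: one can effectively compute from them a positive integer $N_{g,K,S}$ with the following property.
\begin{itemize}
\item Every $A\in\Ccal(g,K,S)$ satisfies $N_{g,K,S}\cdot\Pi_A(\End(\Lambda_A))\subseteq\End_K(A)$.
\end{itemize}
\end{thm}

\subsection{Technique.}

After enlarging $K$, the absolutely irreducible constituents of the Tate modules of $A$ have dimension $1$ or $2$. Faltings' Lemma, applied to a tensor power, gives a prime $(\alpha)$ of bounded norm whose Frobenius has distinct eigenvalues on these constituents, and whose eigenvalues on the two-dimensional ones have no power in $K$.

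Polynomials in this Frobenius give the diagonal matrix units of the algebra spanned by Galois, with bounded denominators. We get the off-diagonal units too, unless a two-dimensional constituent is very close to a sum of characters $\theta_1+\theta_2$. In that case we show that $\theta_1$ behaves like a polynomial function on $K$. This puts a power of the eigenvalue $\theta_1(\alpha)$ in $K$, which is impossible. Since $\Pi_A$ is given by a formula in the matrix units, Theorem \ref{denominator theorem} follows. Geometry of numbers then gives Theorem \ref{isogeny theorem}.

For large $\ell$ the polynomial behaviour is a theorem of Raynaud. For small $\ell$ it is elementary. By pigeonhole there are $k+1$ prime elements of $K$ lying close together in an arithmetic progression whose step is divisible by $\ell^m$. The $k$-th divided difference of the Frobenius traces at these primes is divisible by $\ell^{mk}$, while the Weil bound makes its size at most about $\ell^{m[K:\Q]/2}$. So it vanishes when $k$ is large.

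\subsection{Remarks.}

The proof in \cite{alpoge} first lists the possible endomorphism algebras, using Albert's classification and computations in quaternion algebras. At large primes it uses the residual large image lemma of \cite{alpoge-mordell}, which rests on Dickson's classification. At small primes it lifts characters to Hecke characters, using Raynaud uniformization, Tate's theory of $p$-divisible groups, and a search through finite flat group schemes which is shown to halt. It ends with Serre tensor products and adelic double cosets, and treats the non-isotypic CM case by the Masser--W\"ustholz estimate.

None of these steps occurs below. In particular there is no open-ended search, which was the one inexplicit step of \cite{alpoge}. We have not worked out our constants, and we do not reprove the open image theorems of that paper.

We know of no other proof of Alp\"oge's theorem over an arbitrary number field. Modularity bounds the height itself for varieties of $\GL_2$-type over $\Q$ (von K\"anel \cite{von-kanel}) or over a totally real field of odd degree \cite{alpoge-mordell}. Chen's recent bounds on Galois images \cite{chen} depend on the height. Xie--Yang \cite{xie-yang} and Yap \cite{yap} have given new proofs of Faltings' qualitative theorems.

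\section{Attributions.}

The plan of combining Faltings' Lemma with congruences that are forced to be equalities, separately for large and small primes, is Alp\"oge's, and builds on Dimitrov \cite{dimitrov}. Section \ref{frobenius section} uses the Weil--Serre construction of Hecke characters \cite{serre-book}, and is in the spirit of Serre's Frobenius tori and of Achter \cite{achter}. The products $b(x)c(y)$ in Section \ref{reducibility section} are a familiar measure of reducibility, see Wiles \cite{wiles}. The large prime argument is Serre's \cite{serre}, as developed by Momose and Larson--Vaintrob \cite{larson-vaintrob}. Averaging over matrix units goes back at least to Higman \cite{higman}. Passing from discriminants to isogenies by geometry of numbers follows \cite{masser-wustholz, gaudron-remond, gaudron-remond-new}.

We have not seen the small prime argument elsewhere. Its tools are D\"orge's divided differences \cite{dorge} and the determinant method of Bombieri--Pila \cite{bombieri-pila} and Heath-Brown \cite{heath-brown}. Its limiting case, for true $\ell$-adic characters, is covered by a transcendence theorem of Waldschmidt \cite{waldschmidt} (see Section $2.4$ of \cite{bockle-hui}), which we do not use.

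\section{Standard results.}

Constants implied by $\ll$ and $\gg$ are effectively computable from $g$, $K$, and $S$. Those implied by $\ll_\ell$ and $\gg_\ell$ may also depend on $\ell$. We freely use class field theory, with uniformizers corresponding to arithmetic Frobenius, and the effective forms of the theorems of Hermite--Minkowski and Chebotarev \cite{lagarias-odlyzko}.

Fix embeddings $\Qbar\subseteq\Qbar_\ell$. Write $G_K:=\Gal(\Qbar/K)$, $\ofrak_{K,\ell}:=\ofrak_K\otimes\Z_\ell$, and $V_\ell(A):=T_\ell(A)\otimes_{\Z_\ell}\Qbar_\ell=\Lambda_A\otimes\Qbar_\ell$. A \emph{constituent} of a representation is an irreducible subquotient, taken up to isomorphism. For $z\in\Qbar$ let $\|z\|$ be the largest complex absolute value of a conjugate of $z$.

\subsection{Tate modules.}

\begin{thm}\label{standard facts}
Let $A$ be an abelian variety over a number field $K$, and $\ell$ a prime. Then:
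\begin{enumerate}
\item \emph{(Weil.)} At a prime $\qfrak\nmid\ell$ of good reduction, the characteristic polynomial of $\Frob_\qfrak$ on $V_\ell(A)$ lies in $\Z[t]$, is independent of $\ell$, and has roots of absolute value $\sqrt{\Nm\qfrak}$. Moreover $\tr(f\cdot\Frob_\qfrak)\in\Q$ for $f\in\End_K^0(A)$.
\item \emph{(Faltings \cite{faltings}.)} $V_\ell(A)$ is semisimple, with commutant $\End^0_K(A)\otimes\Qbar_\ell$.
\item \emph{(Silverberg \cite[Theorem 2.4]{silverberg}; Grothendieck--Raynaud \cite[3.5, 4.7]{sga7}.)} If $A[15]\subseteq A(K)$, then $\End_K(A)=\End_{\Qbar}(A)$, and inertia at each prime not above $\ell$ acts unipotently on $V_\ell(A)$.
\end{enumerate}
\end{thm}

The $\GL_2$-type hypothesis enters only through the next lemma.

\begin{lem}\label{constituents}
Let $A\in\Ccal(g,K,S)$ have $A[15]\subseteq A(K)$. Let $Y$ be a $K$-simple factor of $A$, let $Z$ be the centre of $\End_K^0(Y)$, and write $[\End^0_K(Y):Z]=\mu^2$. Then: $V_\ell(Y)$ has one constituent $W_\tau$ for each $\tau:Z\to\Qbar_\ell$, of dimension
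$$\delta(Y):=\frac{2\dim Y}{\mu\,[Z:\Q]}\leq 2,$$
and $\tr(\Frob_\qfrak|W_\tau)\in\tau(Z)$ for all $\qfrak\notin S$ prime to $\ell$. Nonisogenous simple factors share no constituent, and the constituents stay irreducible and distinct over finite extensions of $K$.
\end{lem}

\begin{proof}
The commutant of $V_\ell(Y)$ is $\prod_\tau M_\mu(\Qbar_\ell)$, so the $\tau$-eigenspace of $Z$ is $W_\tau^{\oplus\mu}$ with the $W_\tau$ irreducible and distinct. This gives their dimension. The last sentence follows from parts 2 and 3 of Theorem \ref{standard facts}.

Over a finite extension of $K$, $Y$ is a factor of some $A'$ on which a field of degree $\dim A'$ acts. The eigenspaces of that field on $V_\ell(A')$ are two-dimensional subrepresentations, so $\delta(Y)\leq2$.

Finally, the $Z\otimes\Qbar_\ell$-linear trace $t$ of $\Frob_\qfrak$ on $V_\ell(Y)$ satisfies $\tr_{Z/\Q}(zt)=\tr(z\cdot\Frob_\qfrak)\in\Q$ for all $z\in Z$. Hence $t\in Z$, and the trace on $W_\tau$ is $\tau(t)/\mu$.
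\end{proof}

\subsection{Tame inertia.}

\begin{thm}[Raynaud]\label{raynaud}
Let $\ell$ be an odd prime unramified in $K$, and let $A/K$ have good reduction at $v\mid\ell$. Let $\chi:G_K\to\Fbar_\ell^\times$ be a constituent of $A[\ell]\otimes\Fbar_\ell$. Then: there is a set $\Phi_v$ of embeddings $\ofrak_K/v\to\Fbar_\ell$ such that $\chi(\rec_v(u))^{-1}=\prod_{\sigma\in\Phi_v}\sigma(u)$ for all units $u$ of $K_v$.
\end{thm}\noindent
This is Corollaire $3.4.4$ of \cite{raynaud}, which makes $\chi$ a product of distinct fundamental characters on inertia, rewritten through the local reciprocity map $\rec_v$ by Section $1.5$ of \cite{serre}.

\subsection{Faltings' Lemma.}

\begin{lem}[Faltings \cite{faltings}]\label{faltings lemma}
Fix a number field $H$, a finite set $S$ of its places, and $n\geq1$. Then: one can effectively compute from them a bound $C$ with the following property.
\begin{itemize}
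\item Let $\rho:G_H\to\GL_n(\Z_3)$ be continuous and unramified outside $S$, and let $\ell$ be any prime. The $\Z_3$-span of $\rho(G_H)$ is spanned by the images of Frobenius elements at those $\Pfrak\notin S$ whose norm is a prime $p\leq C$, with $p\neq\ell$ and $p$ unramified in $H$.
\end{itemize}
\end{lem}

\begin{proof}
The span is a ring $\mathcal{R}$ of rank at most $n^2$. The map $G_H\to(\mathcal{R}/3\mathcal{R})^\times$ cuts out an extension of degree at most $3^{n^2}$ unramified outside $S$, and there is a computable finite list of these. Choose $C$ so that each conjugacy class in each of their Galois groups is the Frobenius class of two primes outside $S$ whose norms are distinct primes $p\leq C$ unramified in $H$. One of the two norms is not $\ell$. Now apply Nakayama's lemma.
\end{proof}

\section{A priori control of one Frobenius element.\label{frobenius section}}

In this section and the next we assume:
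\begin{itemize}
\item[$(*)$] $K$ is totally imaginary and Galois over $\Q$ of degree $d$, the set $S$ contains the places above $3$, and $A\in\Ccal(g,K,S)$ has $A[15]\subseteq A(K)$.
\end{itemize}
For $\Phi\subseteq\Gal(K/\Q)$ write $\Nm_\Phi(z):=\prod_{\sigma\in\Phi}\sigma(z)$. Since $G_K$ acts trivially on $A[3]$, the Frobenius eigenvalues of $A$ at primes outside $S$ lie in $1+3\Zbar$. Recall that the only root of unity in $1+3\Zbar$ is $1$.

\begin{prop}\label{good frobenius}
Assume $(*)$ and let $\ell$ be a prime. Then: there is a principal prime $\pfrak=(\alpha)$ of $K$, outside $S$ and prime to $\ell$, with $\|\alpha\|\ll1$ uniformly in $\ell$, which has the following two properties.
\begin{enumerate}
\item $\Frob_\pfrak$ has no repeated eigenvalue on the direct sum of the distinct constituents of $V_\ell(A)$.
\item If $\pi_1,\pi_2$ are its eigenvalues on a two-dimensional constituent, then $\pi_1^h\notin K$ and $\pi_1^h\neq\pi_2^h$ for all $h\geq1$.
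\end{enumerate}
\end{prop}

\begin{proof}
Let $H$ be the ray class field of $K$ modulo $3$, and let $U$ be the group of units of $\ofrak_K$ congruent to $1$ modulo $3$. The ray class field modulo $3^\infty$ has Galois group $(1+3\ofrak_{K,3})/\overline{U}$ over $H$, where $\alpha\in1+3\ofrak_K$ corresponds to the Artin symbol of $(\alpha)$. So whenever $\Nm_\Phi(U)=1$, the map $\Nm_\Phi$ defines a character $\psi_\Phi:G_H\to1+3\ofrak_{K,3}$. Let $\rho$ be the representation of $G_H$ on the sum of $T_3(A)$ and one copy of $\ofrak_{K,3}$ for each such $\psi_\Phi$. It has rank $\ll1$, is unramified outside $S$, is trivial modulo $3$, and is semisimple over $\Qbar_3$. Let $W$ be the sum of its distinct constituents over $\Qbar_3$, and put $r:=\dim W$.

The Zariski closure $\mathbf{G}$ of $\rho(G_H)$ is connected. Indeed, a polynomial vanishing on its identity component vanishes at $\rho(x)^t=\exp(t\log\rho(x))$ for infinitely many integers $t$. It gives a power series in $t$ convergent on $\Z_3$, so it vanishes at $t=1$ too.

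Thus $\mathbf{G}$ is connected reductive. By highest weight theory, the weights of an irreducible representation of dimension at most $2$ have multiplicity one and form a single Weyl orbit, which determines the representation. So no weight is repeated in $W$. Therefore the discriminant of the characteristic polynomial on $W$ is not identically zero on $\mathbf{G}$, nor then on $G_H$. This discriminant is a linear form in $\rho(x)^{\otimes r(r-1)}$. By Lemma \ref{faltings lemma}, applied to that tensor power, it is nonzero at some $\Frob_\Pfrak$. Here $\Pfrak$ is not above $S$ and has prime norm $p\ll1$, with $p\neq\ell$ unramified in $H$.

Let $\pfrak$ be the prime of $K$ below $\Pfrak$. Then $p$ splits completely in $K$, and $\pfrak=(\alpha)$ with $\alpha\equiv1\pmod 3$. Fixing one such generator for each possible $\pfrak$ gives $\|\alpha\|\ll1$.

By construction, $\Frob_\pfrak$ has $\sum_Y\delta(Y)[Z:\Q]$ distinct eigenvalues on $V_3(A)$, where $Y$ runs over the simple factors of $A$ up to isogeny and $Z$ is as in Lemma \ref{constituents}. It has the same eigenvalues on $V_\ell(A)$, which proves property 1.

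For property 2, suppose first that $\pi_1\in K$. Each embedding $K\to\mathbb{C}$ gives a complex conjugation $c\in\Gal(K/\Q)$, and $\pi_1\cdot c(\pi_1)=p$. As $p$ splits completely, $(\pi_1)=(\Nm_\Phi(\alpha))$ for a set $\Phi$ whose complement is $c\Phi$ for every such $c$. Hence $|\Nm_\Phi(z)|^2=\Nm_{K/\Q}(z)$ for all $z\in K$, in every complex embedding. So $\pi_1/\Nm_\Phi(\alpha)$ and the elements of $\Nm_\Phi(U)$ are units all of whose conjugates have absolute value $1$. They are roots of unity congruent to $1$ modulo $3$, so they equal $1$.

It follows that $\psi_\Phi$ is defined, and that $\pi_1=\psi_\Phi(\Frob_\Pfrak)$ is an eigenvalue on a one-dimensional constituent of $\rho$. But $\pi_1$ is a Frobenius eigenvalue of a factor $Y$ with $\delta(Y)=2$, so it also occurs on a two-dimensional constituent of $\rho$. This contradicts the choice of $\Pfrak$.

So $\pi_1$ has a conjugate $\pi_1'\neq\pi_1$ over $K$. The ratios $\pi_1'/\pi_1$ and $\pi_2/\pi_1$ are congruent to $1$ modulo $3$ and different from $1$, so they are not roots of unity. Property 2 follows.
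\end{proof}

\section{Two irreducibility propositions.\label{reducibility section}}

Fix $\ell$, take $\pfrak=(\alpha)$ from Proposition \ref{good frobenius}, and fix a Frobenius element $F\in G_K$ at $\pfrak$. Let $W$ be a two-dimensional constituent of $V_\ell(A)$. In a basis in which $F$ acts by $\mathrm{diag}(\pi_1,\pi_2)$, write the action of $x\in G_K$ as
$$\begin{pmatrix}a_1(x)&b(x)\\c(x)&a_2(x)\end{pmatrix}.$$
For an integer $n\geq0$, call $W$ \emph{reducible to level $n$} if $|b(x)c(y)|_\ell<|\ell|_\ell^{2n}$ for all $x,y\in G_K$.

Suppose that this holds, and put $\afrak_n:=\{z\in\Zbar_\ell:|z|_\ell<|\ell|_\ell^n\}$. The characteristic polynomial of $x$ on $W$ takes the value $-b(x)c(x)$ at $a_i(x)$. Therefore
\begin{equation}\label{near an eigenvalue}
a_i(x)\text{ is congruent modulo $\afrak_n$ to an eigenvalue of $x$ on }T_\ell(A).
\end{equation}
Also $a_1(xy)-a_1(x)a_1(y)=b(x)c(y)$, and similarly for $a_2$. So the $a_i$ reduce to continuous characters $\chi_i:G_K\to(\Zbar_\ell/\afrak_n)^\times$. These are unramified away from $\ell$, by \eqref{near an eigenvalue} and the unipotence of inertia.

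Define characters of $\ofrak_{K,\ell}^\times$ by $\theta_i(u):=\prod_{v\mid\ell}\chi_i(\rec_v(u_v))^{-1}$. Since $K$ has no real place, Artin reciprocity gives $\theta_i(\gamma)=\chi_i(\Frob_{(\gamma)})$ for each principal prime $(\gamma)\nmid\ell$. So for all such primes outside $S$,
\begin{equation}\label{theta}
\theta_i(\alpha)\equiv\pi_i,\qquad\theta_1(\gamma)+\theta_2(\gamma)\equiv\tr(\Frob_{(\gamma)}|W)\pmod{\afrak_n}.
\end{equation}

\subsection{Large primes.}

\begin{prop}\label{large primes}
Suppose that $W$ is reducible to level $0$. Then: $\ell\ll1$.
\end{prop}

\begin{proof}
We may assume that $\ell$ is odd, unramified in $K$, and below no place of $S$. By Brauer--Nesbitt, the semisimplified reduction of $W$ is $\chi_1\oplus\chi_2$, so $\chi_1$ is a constituent of $A[\ell]\otimes\Fbar_\ell$. Reduction modulo $\afrak_0$ identifies $\Gal(K/\Q)$ with the set of ring maps $\ofrak_K\to\Fbar_\ell$. Theorem \ref{raynaud} therefore gives a set $\Phi$ with
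$$\pi_1\equiv\theta_1(\alpha)\equiv\Nm_\Phi(\alpha)\pmod{\afrak_0}.$$
So $\ell$ divides the norm of the algebraic integer $\pi_1-\Nm_\Phi(\alpha)$. That norm is $\ll1$, and it is nonzero because $\pi_1\notin K$.
\end{proof}

\subsection{Small primes.}

\begin{prop}\label{small primes}
Suppose that $W$ is reducible to level $n$. Then: $n\ll_\ell1$.
\end{prop}

\begin{proof}
Put $e:=\#\GL_{2g}(\Z/\ell^2)$, $q:=e\ell^3$, and $h:=\#(\ofrak_{K,\ell}/q)^\times$, so that $\alpha^h\in1+q\ofrak_{K,\ell}$. Let
$$P(t):=(t-\pi_2^h)\prod_\kappa(t-\kappa),$$
where $\kappa\in K$ runs over the products of between $0$ and $dg$ conjugates of $\alpha^h$, with repetition allowed. By Proposition \ref{good frobenius}, $P(\pi_1^h)$ is a nonzero algebraic integer, and its norm is $\ll_\ell1$. So we may fix a positive integer $j\ll_\ell1$ with
\begin{equation}\label{not divisible}
P(\pi_1^h)\not\equiv0\pmod{\ell^j}.
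\end{equation}
Here and below congruences are taken in $\Zbar_\ell$. We assume $n\geq\max(2,j)$, and contradict \eqref{not divisible} for $n\gg_\ell1$.

\medskip\noindent\emph{Step 1: there are forms $f_k$ of degree $k$ in the coordinates of $z\in\ofrak_{K,\ell}$, with coefficients divisible by $\ell^k$, such that}
\begin{equation}\label{power series}
\theta_1(1+qz)+\theta_2(1+qz)\equiv f(z):=\sum_{k\geq0}f_k(z)\pmod{\ell^n}.
\end{equation}

Coordinates refer to a fixed $\Z$-basis of $\ofrak_K$. By \eqref{near an eigenvalue} we have $\theta_i^e\equiv1\pmod{\ell^2}$. So for each basis vector $y$ we can write
$$\theta_i(\exp(e\ell^2y))\equiv\exp(\ell^2w_i(y))\pmod{\ell^n}$$
with $w_i(y)\in\Zbar_\ell$. Extend $w_i$ to a $\Z_\ell$-linear map. Both sides are continuous homomorphisms in $y$, so the congruence holds for all $y\in\ofrak_{K,\ell}$. Now take $y=\log(1+qz)/(e\ell^2)$. This is a power series in $\ell z$ with $\ell$-integral coefficients and no constant term. The series $\exp(\ell^2t)$ also has $\ell$-integral coefficients, and substituting gives \eqref{power series}.

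\medskip\noindent\emph{Step 2: if $n\gg_\ell1$, then $f_k(\beta)\equiv0\pmod{\ell^j}$ for all $k>dg$ and $\beta\in\ofrak_{K,\ell}$.}

\smallskip
By Step 1 we may assume $k<j$. Only $\beta$ modulo $\ell^j$ matters, so we may also assume $0\neq\beta\in\ofrak_K$ and $\|\beta\|\ll_\ell1$.

Let $m\geq j$ be a large integer and put $R:=m^2\ell^m$. Let $\mathcal{Z}$ be the set of $z\in\ell^j\ofrak_K$ with $\|z\|\leq R$ such that $1+qz$ generates a prime outside $S$. By Dirichlet's unit theorem, an ideal $\qfrak$ in the trivial ray class modulo $q\ell^j$ has a generator $\gamma\equiv1\pmod{q\ell^j}$ with $\|\gamma\|\ll_\ell(\Nm\qfrak)^{1/d}$. So the prime ideal theorem for this ray class gives $\#\mathcal{Z}\gg_\ell R^d/\log R$ once $m\gg_\ell1$.

A coset of $\Z\ell^m\beta$ which meets $\mathcal{Z}$ contains at least $m^2$ elements $z\in\ofrak_K$ with $\|z\|\leq(1+\|\beta\|)R$. So there are $\ll_\ell R^d/m^2$ such cosets, and one of them contains $\gg_\ell m^2/\log R\gg_\ell m$ elements of $\mathcal{Z}$. For $m\gg_\ell1$ we thus find $z\in\mathcal{Z}$ and distinct integers $s_0,\ldots,s_k$, with $|s_i|\leq2m^2$, such that
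$$z_i:=z+s_i\ell^m\beta\in\mathcal{Z}\qquad(0\leq i\leq k).$$
Let $t_i$ be the trace on $W$ of Frobenius at $(1+qz_i)$, and put
$$D:=\det\big(1,s_i,\ldots,s_i^{k-1},t_i\big)_{0\leq i\leq k},\qquad D_0:=\det\big(1,s_i,\ldots,s_i^k\big)_{0\leq i\leq k}\neq0.$$

By Lemma \ref{constituents}, the $t_i$ are integers of a single number field $E$ of degree at most $2g$. By the Weil bound, $\|t_i\|\ll_\ell R^{d/2}$. Hence
$$|\Nm_{E/\Q}D|\ll_\ell m^{2g(k^2+d)}\,\ell^{mdg}.$$
Since $k>dg$, we may now fix $m\ll_\ell1$, independently of $n$, so large that $|\Nm_{E/\Q}D|<\ell^{mk}$.

On the other hand, expand $f(z+t\beta)=\sum_{r\geq0}u_rt^r$. The $u_r$ are integral, and $u_k\equiv f_k(\beta)\pmod{\ell^j}$ because $\ell^j\mid z$. By \eqref{theta} and \eqref{power series},
$$t_i\equiv\sum_{r\geq0}u_r\ell^{mr}s_i^r\pmod{\ell^n}.$$
Substitute this in the last column of $D$. The terms with $r<k$ drop out. For $r\geq k$ the determinant $\det(1,s_i,\ldots,s_i^{k-1},s_i^r)$ is an integer multiple of the Vandermonde determinant $D_0$. As $m\geq j$, we obtain
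$$D\equiv\ell^{mk}D_0u\pmod{\ell^n}\qquad\text{for some }u\equiv f_k(\beta)\pmod{\ell^j}.$$

Suppose that $n\geq mk+j+\log_\ell|D_0|$, a quantity which is $\ll_\ell1$. Then $\ell^{mk}$ divides $D$, and hence $\Nm_{E/\Q}D$. So $D=0$, and the last congruence gives $\ell^j\mid u$. This completes Step 2.

\medskip\noindent\emph{Step 3: the contradiction.}

\smallskip
For $i\geq0$ put $y_i:=\sum_{k\leq dg}f_k\big((\alpha^{hi}-1)/q\big)$. By \eqref{theta} and the first two steps,
$$y_i\equiv\pi_1^{hi}+\pi_2^{hi}\pmod{\ell^j}.$$
The coordinates of an element of $K$ are linear forms in its conjugates. So $y_i$ is a fixed polynomial of degree at most $dg$ in the conjugates of $\alpha^{hi}$. In other words, the sequence $(y_i)$ is a $\Qbar_\ell$-linear combination of the sequences $(\kappa^i)$. Writing $P(t)=\sum_iP_it^i$, where the $P_i$ are integral, we conclude that
$$0=\sum_iP_iy_i\equiv P(\pi_1^h)+P(\pi_2^h)=P(\pi_1^h)\pmod{\ell^j}.$$
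This contradicts \eqref{not divisible}.
\end{proof}

\section{Proof of Theorem \ref{denominator theorem}.}

\begin{proof}[Proof of Theorem \ref{denominator theorem}.]
By Hermite--Minkowski we can compute a totally imaginary Galois number field $K'\supseteq K$ which contains $K(A[15])$ for all $A\in\Ccal(g,K,S)$. The group $\Gal(K'/K)$ acts on $\End_{K'}(A)$, preserves the trace form, and has invariants $\End_K(A)$. So the projection over $K$ is the average of the Galois conjugates of the projection over $K'$. At the cost of a factor $[K':K]$, and after enlarging $S$, we may therefore assume $(*)$.

Fix $\ell$ and take $F$ as in Section \ref{reducibility section}. By semisimplicity, the $\Qbar_\ell$-span of $G_K$ in $\End(V_\ell(A))$ is $\prod_W\End(W)$, where $W$ runs over the constituents. Let $E^W_{rs}$ be its matrix units with respect to eigenbases of $F$. Then
\begin{equation}\label{averaging}
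\Pi_A(\phi)=\sum_W\frac{1}{\dim W}\sum_{r,s}E^W_{rs}\,\phi\,E^W_{sr}.
\end{equation}
Indeed, the right side commutes with all the matrix units, so it lies in $\End^0_K(A)\otimes\Qbar_\ell$ by Faltings' theorem. By cyclicity of the trace, it pairs with each element of $\End_K^0(A)$ just as $\phi$ does.

Call an operator \emph{integral} if it preserves $\Lambda_A\otimes\Zbar_\ell$. Let $\Delta:=\prod_{\pi\neq\pi'}(\pi-\pi')$, the product being over ordered pairs of distinct eigenvalues of $F$. This is a nonzero integer, and $|\Delta|\ll1$ uniformly in $\ell$. By property 1 of Proposition \ref{good frobenius}, each $E^W_{rr}$ has the form $\prod_{\pi'\neq\pi}(F-\pi')/(\pi-\pi')$. So $\Delta E^W_{rr}$ is integral.

By Propositions \ref{large primes} and \ref{small primes} there are effectively computable integers $n_\ell\geq0$, equal to $0$ for $\ell\gg1$, such that no two-dimensional $W$ is reducible to level $n_\ell$. For such a $W$, choose $x,y\in G_K$ with $|b(x)c(y)|_\ell\geq|\ell|_\ell^{2n_\ell}$. The operators
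$$\Delta^2b(x)E^W_{12}=(\Delta E^W_{11})\,x\,(\Delta E^W_{22}),\qquad\Delta^2c(y)E^W_{21}=(\Delta E^W_{22})\,y\,(\Delta E^W_{11})$$
are integral. So \eqref{averaging} shows that $2\Delta^4\ell^{2n_\ell}\,\Pi_A(\phi)$ is integral for all $\phi\in\End(\Lambda_A)$.

Thus the $\ell$-part of the denominator of $\Pi_A(\phi)$ is effectively bounded for every $\ell$, and is trivial for $\ell\gg1$. The theorem follows.
\end{proof}

\section{Proof of Theorem \ref{isogeny theorem}.}

Let $N:=N_{2g,K,S}$.

\subsection{Discriminants and splittings.}

\begin{lem}\label{discriminant and splitting}
Let $X\in\Ccal(2g,K,S)$. Then:
\begin{enumerate}
\item The discriminant of the trace form on $\End_K(X)$ has absolute value $\ll1$.
\item There are $K$-simple abelian subvarieties $Y_i\subseteq X$ such that
$$N^{\dim X}\Lambda_X\subseteq\bigoplus_i\Lambda_{Y_i}\subseteq\Lambda_X.$$
\end{enumerate}
\end{lem}

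\begin{proof}
The lattice $\End(\Lambda_X)$ is unimodular for the trace form, and $\End_K(X)$ is saturated in it. So each $\Z$-valued linear form on $\End_K(X)$ is given by pairing with some $\phi\in\End(\Lambda_X)$, and hence with $\Pi_X(\phi)$. By Theorem \ref{denominator theorem}, the dual lattice of $\End_K(X)$ therefore lies in $N^{-1}\End_K(X)$. This proves part 1.

Let $Y\subseteq X$ be a nonzero $K$-simple abelian subvariety. Since $\Lambda_Y$ is saturated in $\Lambda_X$, it is the image of a projector $\phi\in\End(\Lambda_X)$. By Poincar\'e reducibility, $\Lambda_Y\otimes\Q$ is also the image of a projector $\varepsilon\in\End_K^0(X)$. Thus $\varepsilon\phi=\phi$ and $\phi\varepsilon=\varepsilon$. By cyclicity of the trace, $\Pi_X$ is a map of $\End^0_K(X)$-bimodules. So $\eta:=\Pi_X(\phi)$ satisfies the same two equations, and is again a projector onto $\Lambda_Y\otimes\Q$. As $N\eta\in\End_K(X)$, the image $Y'$ of $N-N\eta$ satisfies $N\Lambda_X\subseteq\Lambda_Y\oplus\Lambda_{Y'}$. Part 2 follows by induction on the dimension.
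\end{proof}

\subsection{Geometry of numbers.}

\begin{proof}[Proof of Theorem \ref{isogeny theorem}.]
Put $X:=A\times B$ and $M:=N^g$. Applying part 2 of Lemma \ref{discriminant and splitting} to $A$ and to $B$, we get $K$-simple $Y_i$, each contained in $A$ or in $B$, with
$$M\Lambda_X\subseteq\bigoplus_i\Lambda_{Y_i}\subseteq\Lambda_X.$$
Give $\Lambda_{Y_i}\otimes\R$ the Euclidean metric of a polarization defined over $K$, rescaled so that $\Lambda_{Y_i}$ has covolume $1$. Give $\Lambda_X\otimes\R$ the orthogonal sum of these metrics. For an operator $f$ with adjoint $f^*$ put $|f|^2:=\tr(ff^*)$.

The adjoint of a homomorphism $Y_i\to Y_j$ is a real multiple of its dual, transported by the polarizations. So $*$ preserves $\End_K(X)\otimes\R$, and being an involution it has determinant $\pm1$ there. Hence the Gram determinant of $\End_K(X)$ for $|\cdot|$ equals, up to sign, the discriminant of its trace form. By part 1 of the lemma, $\End_K(X)$ has covolume $\ll1$.

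If $0\neq f\in\End_K(X)$, the blocks of $Mf$ are homomorphisms $Y_i\to Y_j$. One of them is nonzero, hence an isogeny, and so its determinant has absolute value at least $1$. Thus $|f|\geq1/M$.

By Hermite's inequality, $\End_K(X)$ has a basis for which the product of the lengths is $\ll1$. By the lower bound just proved, each of these lengths is $\ll1$. Taking the blocks from $A$ to $B$, we obtain generators $f_1,\ldots,f_k$ of $\Hom_K(A,B)$ with $k\leq16g^2$ and $|f_i|\ll1$.

It remains to replace these by isogenies. Put $f_t:=\sum_it_if_i$. Since $A$ and $B$ are $K$-isogenous, $\det(f_t)$ is a nonzero polynomial in $t$, where determinants are taken in orthonormal bases. Hence so is $\det(f_t)\prod_i\det(f_t+f_i)$. Its degree is at most $2g(k+1)$, so it is nonzero at some $t\in\{0,\ldots,2g(k+1)\}^k$. For this $t$, the maps
$$f_t,\quad f_t+f_1,\quad\ldots,\quad f_t+f_k$$
are $K$-isogenies of length $\ll1$ which generate $\Hom_K(A,B)$. If $f$ is any one of them, then
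$$\deg f=|\det f|\cdot\frac{\covol(\Lambda_A)}{\covol(\Lambda_B)}\leq(M|f|)^{2\dim A}\ll1.$$
This proves the theorem.
\end{proof}

\renewcommand{\refname}{References.}
\end{document}
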